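# Clark theory in the Drury–Arveson space from one isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury extended Clark's theorem on rank-one perturbations to quasi-extreme multipliers $b$ of the Drury–Arveson space. We give a short, self-contained proof, including all the existence and uniqueness assertions on which the statement rests. The de Branges–Rovnyak kernel defines a partial isometry $\Gamma:\mathcal H(b)\oplus\mathbb C\to\mathcal H(b)^d\oplus\mathbb C$, which is isometric exactly when $b$ is quasi-extreme. Uniqueness of the Gleason solution is then Pythagoras' theorem. The Clark perturbation arises by requiring the scalar output of $\Gamma$ to be $\alpha$ times its scalar input.

## 1. Introduction

**Known results.** Clark [C] described the unitary rank-one perturbations of a restricted backward shift; see [S] for the version in de Branges–Rovnyak spaces. Jury [J, Theorem 5.1] extended this to the Drury–Arveson space $H^2_d$. His proof uses the following (numbering as in the arXiv version):

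- a product formula for symmetrized monomials (Lemma 2.3);
- the Frazho–Bunce–Popescu dilation theorem;
- a separate construction of a GNS tuple $S$, and a theory of "tight" extensions of states (3.1–3.11);
- a classification of all contractive Gleason solutions, by kernel inequalities and Douglas's lemma (Theorem 4.4);
- a construction of one such solution from $S$ (Lemma 4.7).

The most economical treatment I know is that of Jury and Martin [JM1], which also covers operator-valued and non-quasi-extreme $b$; see also [JM2, §3]. It is organized around a row partial isometry on an auxiliary Herglotz space. It still uses the dilation theorem and the classification of Gleason solutions. Both the extensions of the state and the Gleason solutions are then parametrized by extensions of that partial isometry. A free version of the theory is in [JM3].

**What is new.** The theorem is Jury's. The contribution here is a proof that needs none of the five items above, no Herglotz space and no parametrization. It rests on three observations.

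1. If $b\notin\mathcal H(b)$, the inverse of the usual "lurking isometry" is defined on all of $\mathcal H(b)\oplus\mathbb C$. This gives existence, uniqueness and extremality of the Gleason solutions at once.
2. The Clark perturbation is a feedback of this isometry. It is isometric because $|\alpha c|=|c|$.
3. In the GNS space of *any* extension of the state, the adjoints of the GNS operators agree with that perturbation on a total set. This one identity constructs $S$ and gives the intertwining, the dilation and the uniqueness of the extension.

Beyond basic functional analysis and the definition of a reproducing kernel space, no result is quoted.

**Borrowed ideas.** The lurking isometry comes from realization theory [BTV], [BBF, §2], and feedback is a standard operation on linear systems. The use of differences of normalized kernels, and their relation to the condition $b\notin\mathcal H(b)$, is from [JM1, §2] and [JM2, §3]. Step 3 obtains the noncommutative Herglotz formula (see [MP]) from Popescu's Poisson kernel [P]. The Gram matrix comparison in Step 4 is Jury's, following Sarason.

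## 2. Definitions and statement

Inner products are linear in the first variable, and $z,w$ range over the open unit ball of $\mathbb C^d$. For an operator tuple $A=(A_1,\dots,A_d)$ and a word $u=i_1\cdots i_m$, put
$$A(w)=\sum_j\bar w_jA_j,\qquad A_u=A_{i_1}\cdots A_{i_m},\qquad A_\varnothing=I .$$
A set is *total* if its span is dense. A vector $x$ is *cyclic* for $A$ if the vectors $A_ux$ are total.

A *row isometry* is a tuple $U$ with $U_i^*U_j=\delta_{ij}I$. It is a *Cuntz tuple* if also $\sum_jU_jU_j^*=I$. It is a *minimal isometric dilation* of a tuple $S$ on a subspace $M$ if $U_j^*|_M=S_j^*$ and $\bigcup_uU_uM$ is total.

### The space $\mathcal H(b)$

Let $b$ be a contractive multiplier of $H^2_d$. This means that $b$ is holomorphic and that
$$k_w(z)=k(z,w)=\frac{1-b(z)\overline{b(w)}}{1-\langle z,w\rangle}$$
is a positive kernel. Let $\mathcal H=\mathcal H(b)$ be its reproducing kernel space. We exclude unimodular constants, for which $\mathcal H=0$, so $|b|<1$ on the ball.

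For $F\in\mathcal H^d$, let $z\cdot F$ be the function $\sum_jz_jF_j(z)$. For $f\in\mathcal H$, let $\bar wf=(\bar w_1f,\dots,\bar w_df)\in\mathcal H^d$.

An operator $X=(X_j):\mathcal H\to\mathcal H^d$ and a vector $B=(b_j)\in\mathcal H^d$ are *contractive Gleason solutions*, for $\mathcal H$ and for $b$ respectively, if
$$\begin{aligned}
z\cdot Xf&=f-f(0),&\qquad \|Xf\|^2&\le\|f\|^2-|f(0)|^2\quad(f\in\mathcal H),\\
z\cdot B&=b-b(0),& \|B\|^2&\le1-|b(0)|^2 .
\end{aligned}\tag{1}$$

### Operator systems

Let $L_j\xi_u=\xi_{ju}$ on the Hilbert space with orthonormal basis $(\xi_u)$ indexed by words. Then $L$ is a row isometry. For $\mathbf n\in\mathbb N^d$, let $L^{(\mathbf n)}$ be the sum of those $L_u$ in which each letter $j$ occurs $n_j$ times. Define the norm-closed spans
$$\mathcal A=\overline{\operatorname{span}}\{L_u\},\qquad \mathcal S=\overline{\operatorname{span}}\{L^{(\mathbf n)}\},\qquad \mathcal S_0=\overline{\operatorname{span}}\{L^{(\mathbf n)}:\mathbf n\ne0\}.$$
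Positive functionals on operator systems are Hermitian and bounded. We may therefore let $\mathcal A+\mathcal A^*$ and $\mathcal S+\mathcal S^*$ denote the closures of these sums.

Put $R_w=(I-L(w))^{-1}=\sum_{\mathbf n}\bar w^{\mathbf n}L^{(\mathbf n)}$. By Hahn–Banach and uniqueness of Taylor coefficients, the $R_w$ are total in $\mathcal S$ and the $R_w-I$ are total in $\mathcal S_0$.

Since $R_w-I=L(w)R_w$, we have $(R_z-I)^*(R_w-I)=\langle z,w\rangle R_z^*R_w$, and
$$L_j^*(R_w-I)=\bar w_jR_w,\qquad R_z^*R_w=\frac{R_z^*+R_w-I}{1-\langle z,w\rangle}.\tag{2}$$
Hence $L_j^*\mathcal S_0\subset\mathcal S$ and $\mathcal S^*\mathcal S\subset\mathcal S+\mathcal S^*$. Also $\mathcal A^*\mathcal A\subset\mathcal A+\mathcal A^*$, because $L$ is a row isometry.

A positive functional $\mu$ on $\mathcal S+\mathcal S^*$ thus defines a semi-inner product $\langle[p],[q]\rangle=\mu(q^*p)$ on $\mathcal S$. Let $P^2(\mu)$ be the resulting Hilbert space, and let $P_0^2(\mu)$ be the closure of $[\mathcal S_0]$ in it.

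In the same way, a positive functional $\nu$ on $\mathcal A+\mathcal A^*$ produces a Hilbert space $Q^2(\nu)$ from $\mathcal A$. Its *GNS tuple* $U_j[a]=[L_ja]$ is a row isometry. If $\nu$ extends $\mu$, then $P^2(\mu)\subset Q^2(\nu)$ isometrically.

### The theorem

Fix $\alpha$ with $|\alpha|=1$, and put $h=(1+\bar\alpha b)/(1-\bar\alpha b)$. The *Aleksandrov–Clark state* $\mu_\alpha$ is the positive functional on $\mathcal S+\mathcal S^*$ satisfying
$$\mu_\alpha\big((I+L(z)^*)(I-L(z)^*)^{-1}\big)=h(z)-i\operatorname{Im}h(0).$$
The operator on the left is $2R_z^*-I$, so this condition is equivalent to
$$\mu_\alpha(R_z^*)=\tfrac12\big(h(z)+\overline{h(0)}\big).\tag{3}$$
The *normalized Fantappiè transform* is
$$(\mathcal V_\alpha[p])(z)=(1-\bar\alpha b(z))\,\mu_\alpha(R_z^*p),\qquad p\in\mathcal S.\tag{4}$$
As in [J], $b$ is *quasi-extreme* if $P_0^2(\mu_1)=P^2(\mu_1)$.

**Theorem** (Jury).

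**(a)** *The state $\mu_\alpha$ exists and is unique, and $\mathcal V_\alpha$ extends to a unitary from $P^2(\mu_\alpha)$ onto $\mathcal H$. Moreover, $P_0^2(\mu_\alpha)=P^2(\mu_\alpha)$ if and only if $b\notin\mathcal H$.*

*Now let $b$ be quasi-extreme.*

**(b)** *There is exactly one contractive Gleason solution $X$ for $\mathcal H$, and exactly one, $B=(b_j)$, for $b$. Both inequalities in (1) are equalities.*

**(c)** *The formula $S_j^{\alpha*}[p]=[L_j^*p]$, for $p\in\mathcal S_0$, defines a tuple $S^\alpha$ of bounded operators on $P^2(\mu_\alpha)$. The rank-one perturbation*
$$Y_j=X_j+\frac{\bar\alpha}{1-\bar\alpha b(0)}\,\langle\,\cdot\,,k_0\rangle\,b_j\tag{5}$$
*is an isometry $Y:\mathcal H\to\mathcal H^d$, the vector $k_0$ is cyclic for $(Y_1^*,\dots,Y_d^*)$, and*
$$\mathcal V_\alpha S_j^{\alpha*}=Y_j\mathcal V_\alpha .$$

**(d)** *The state $\mu_\alpha$ has exactly one positive extension to $\mathcal A+\mathcal A^*$. The GNS tuple of this extension is a Cuntz tuple and is a minimal isometric dilation of $S^\alpha$.*

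Parts (c) and (d) are [J, Theorem 5.1]. Parts (a) and (b) are the results which that statement presupposes. The cyclicity in (c) is the one proved in [J]. The tuple $Y$ itself is also cyclic, as shown in §4.2.

## 3. Proof

In Steps 1–4, $b$ need not be quasi-extreme.

### Step 1. The isometry

The identity
$$k(z,w)+b(z)\overline{b(w)}=\langle z,w\rangle k(z,w)+1$$
says that the assignment
$$\Gamma\big(k_w\oplus\overline{b(w)}\big)=\bar wk_w\oplus1\tag{6}$$
preserves inner products. Extend it to the closed span, and by zero on the orthogonal complement. This gives a partial isometry $\Gamma:\mathcal H\oplus\mathbb C\to\mathcal H^d\oplus\mathbb C$.

**Lemma.** *If $\Gamma(f\oplus c)=F\oplus t$, then*
$$f+cb=z\cdot F+t\qquad\text{and}\qquad\|F\|^2+|t|^2\le\|f\|^2+|c|^2.\tag{7}$$
*If $b\notin\mathcal H$, then $\Gamma$ is an isometry, and conversely (7) implies $\Gamma(f\oplus c)=F\oplus t$.*

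*Proof.* For any $x=f\oplus c$ and $y=F\oplus t$,
$$\langle\Gamma x,\bar wk_w\oplus1\rangle=\langle x,k_w\oplus\overline{b(w)}\rangle=(f+cb)(w),\qquad\langle y,\bar wk_w\oplus1\rangle=(z\cdot F+t)(w).$$
So the equation in (7) says exactly that $y-\Gamma x\perp\operatorname{ran}\Gamma$. Since $\|\Gamma\|\le1$, the first assertion follows.

The same formula shows that $\Gamma x=0$ only if $f+cb=0$. If $b\notin\mathcal H$, this forces $x=0$, so $\Gamma$ is an isometry. Then (7) gives
$$\|x\|^2\ge\|y\|^2=\|x\|^2+\|y-\Gamma x\|^2,$$
so $y=\Gamma x$. $\square$

Evaluating the equation in (7) at $0$ gives $t=f(0)+cb(0)$. We can therefore define $X$ and $B$ by
$$\Gamma(f\oplus c)=(Xf+cB)\oplus\big(f(0)+cb(0)\big).\tag{8}$$
For the inputs $f\oplus0$ and $0\oplus1$, conditions (7) are precisely conditions (1). Thus $X$ and $B$ are contractive Gleason solutions. If $b\notin\mathcal H$, the Lemma shows that they are the only ones and that equality holds in (1).

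### Step 2. Feedback

Define $Y$ by (5). Then $Yf=Xf+cB$, where $c=f(0)/(\alpha-b(0))$ is the unique solution of $f(0)+cb(0)=\alpha c$. By (8),
$$Yf=F\quad\Longleftrightarrow\quad\Gamma(f\oplus c)=F\oplus\alpha c\ \text{ for some }c\in\mathbb C.\tag{9}$$
Since $|\alpha c|=|c|$, the operator $Y$ is a contraction, and it is an isometry if $b\notin\mathcal H$.

Put
$$e_w=\frac{k_w}{1-\alpha\overline{b(w)}},\qquad c_w=\frac{\overline{b(w)}}{1-\alpha\overline{b(w)}} .$$
Then (6) reads $\Gamma(e_w\oplus c_w)=\bar we_w\oplus(1+\alpha c_w)$. Subtracting the case $w=0$ and using (9), we get
$$Y(e_w-e_0)=\bar we_w.\tag{10}$$
The vector $(e_w-e_0)\oplus(c_w-c_0)$ lies in the initial space of $\Gamma$, so $\|e_w-e_0\|=\|\bar we_w\|$.

Let $T_j=Y_j^*$. As $Y$ is a contraction, $\|T(w)\|\le|w|$, and $Y^*Yx=x$ whenever $\|Yx\|=\|x\|$. Applying $Y^*$ to (10) therefore gives $e_w-e_0=T(w)e_w$, that is,
$$e_w=\sum_{m\ge0}T(w)^me_0.\tag{11}$$
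The $e_w$ are total in $\mathcal H$. Hence $e_0$, and so $k_0$, is cyclic for $T$.

### Step 3. The state

For $0<r<1$, put $\Delta=(I-r^2Y^*Y)^{1/2}$ and
$$Kf=\sum_ur^{|u|}\,\xi_u\otimes\Delta T_u^*f,\qquad f\in\mathcal H.$$
Let $s_m=r^{2m}\sum_{|u|=m}\|T_u^*f\|^2$, so that $s_m\le r^{2m}\|f\|^2$. The words of length $m$ contribute $s_m-s_{m+1}$ to $\|Kf\|^2$, so $K$ is an isometry. Directly from the definition, $(L_j^*\otimes I)K=rKT_j^*$.

The positive functional $a\mapsto\langle(a\otimes I)Ke_0,Ke_0\rangle$ therefore has norm $\|e_0\|^2$ and sends $L_u$ to $r^{|u|}\langle T_ue_0,e_0\rangle$. Letting $r\to1$, we obtain a positive functional $\nu_\alpha$ on $\mathcal A+\mathcal A^*$ with
$$\nu_\alpha(L_u)=\langle T_ue_0,e_0\rangle .$$
By (11), $\nu_\alpha(R_z^*)=\langle e_0,e_z\rangle$. On the other hand,
$$\langle e_w,e_z\rangle=\frac{k(z,w)}{(1-\bar\alpha b(z))(1-\alpha\overline{b(w)})}=\frac{h(z)+\overline{h(w)}}{2(1-\langle z,w\rangle)}.\tag{12}$$
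So the restriction $\mu_\alpha$ of $\nu_\alpha$ to $\mathcal S+\mathcal S^*$ satisfies (3). It is the only positive functional that does, because the $R_w$ are total in $\mathcal S$.

### Step 4. The transform

By (2), (3) and (12), $\mu_\alpha(R_z^*R_w)=\langle e_w,e_z\rangle$. Hence $[R_w]\mapsto e_w$ extends to a unitary $\mathcal V:P^2(\mu_\alpha)\to\mathcal H$. Since
$$\langle f,e_z\rangle=\frac{f(z)}{1-\bar\alpha b(z)}\qquad(f\in\mathcal H),$$
this unitary is given by (4). Thus $\mathcal V=\mathcal V_\alpha$.

The image of $P_0^2(\mu_\alpha)$ is the closed span of the vectors $e_w-e_0$. By the last formula, $f\in\mathcal H$ is orthogonal to all of them exactly when $f$ is a constant multiple of $1-\bar\alpha b$. Now
$$1-\bar\alpha b=k_0-\big(\bar\alpha-\overline{b(0)}\big)b,\qquad\alpha\ne b(0),$$
so this function lies in $\mathcal H$ if and only if $b$ does. This proves (a).

In particular, $b$ is quasi-extreme if and only if $b\notin\mathcal H$. Step 1 now gives (b), and Step 2 gives the isometry and cyclicity in (c).

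### Step 5. Every extension dilates $T$

Let $b$ be quasi-extreme, so that the $e_w-e_0$ are total in $\mathcal H$. Let $\nu$ be any positive extension of $\mu_\alpha$; one exists by Step 3. Let $U$ be its GNS tuple on $Q^2(\nu)\supset P^2(\mu_\alpha)$.

For $p\in\mathcal S_0$ and $a\in\mathcal A$, we have $\langle[p],U_j[a]\rangle=\nu(a^*L_j^*p)=\langle[L_j^*p],[a]\rangle$. Hence
$$U_j^*[p]=[L_j^*p]\qquad(p\in\mathcal S_0).\tag{13}$$
By (2), it follows that $U_j^*[R_w-I]=\bar w_j[R_w]$. Comparing this with (10) on the total set of vectors $e_w-e_0=\mathcal V[R_w-I]$, we get
$$U_j^*\mathcal V^{-1}=\mathcal V^{-1}Y_j\quad\text{on }\mathcal H.\tag{14}$$
The remaining assertions follow.

- **Intertwining.** By (14), $P^2(\mu_\alpha)$ is invariant under $U_j^*$. By (13), the restriction satisfies the defining formula for $S_j^{\alpha*}$ on the dense subspace $[\mathcal S_0]$. So $S^\alpha$ is well defined and bounded, and $\mathcal VS_j^{\alpha*}=Y_j\mathcal V$.
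- **Minimal dilation.** We have just seen that $U_j^*|_{P^2(\mu_\alpha)}=S_j^{\alpha*}$. Also $[I]\in P^2(\mu_\alpha)$, and the vectors $U_u[I]=[L_u]$ are total in $Q^2(\nu)$.
- **Cuntz property.** The range of the projection $\sum_jU_jU_j^*$ contains $[L_u]$ for every $u\neq\varnothing$. It therefore contains $P_0^2(\mu_\alpha)$, and hence $[I]$. So it is all of $Q^2(\nu)$.
- **Uniqueness.** By (14), $\nu(L_u)=\langle[I],U_u^*[I]\rangle=\langle e_0,T_u^*e_0\rangle=\nu_\alpha(L_u)$ for every word $u$. So $\nu=\nu_\alpha$.

This proves (c) and (d). $\blacksquare$

**Remark.** The formulas from which [J] and [JM1] construct $X$ and $B$ are consequences here. Equations (6) and (8) give $Xk_w=\bar wk_w-\overline{b(w)}B$. Taking $w=0$ and using (5) gives $B=(\alpha-b(0))Ye_0$, that is, $b_j=(\alpha-b(0))\mathcal V_\alpha S_j^{\alpha*}[I]$.

## 4. Two complements

This section is not needed for the theorem. Throughout it, $b$ is quasi-extreme.

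### 4.1. Eigenvalues

The Lemma also yields Jury's eigenvalue theorem [J, Theorem 6.2]. Let $|\zeta|=1$. Recall from [J, §6] that $b$ has a finite angular derivative at $\zeta$ when
$$\liminf_{z\to\zeta}\frac{1-|b(z)|^2}{1-|z|^2}=\liminf_{z\to\zeta}\|k_z\|^2<\infty .$$

**Proposition.** *Let $\kappa(z)=(1-\bar\alpha b(z))/(1-\langle z,\zeta\rangle)$. Then $\ker(I-T(\zeta))=\mathcal H\cap\mathbb C\kappa$. Moreover, $\kappa\in\mathcal H$ if and only if $b$ has a finite angular derivative at $\zeta$ and $b(r\zeta)\to\alpha$ as $r\uparrow1$.*

*Proof.* Since $Y$ is an isometry,
$$\|Yf-\bar\zeta f\|^2=2\operatorname{Re}\langle f,f-T(\zeta)f\rangle .$$
So $T(\zeta)f=f$ implies $Yf=\bar\zeta f$. The converse follows by applying $Y^*$. As $\|\bar\zeta f\|=\|f\|$, the Lemma and (9) show that $Yf=\bar\zeta f$ holds exactly when $f+cb=\langle z,\zeta\rangle f+\alpha c$ for some $c$. This says that $f=\alpha c\kappa$.

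For the second statement we follow Sarason's argument [S, Chapter VI]. If $\kappa\in\mathcal H$, then
$$\|k_{r\zeta}\|^2\le\frac{2|1-\bar\alpha b(r\zeta)|}{1-r}=2|\kappa(r\zeta)|\le2\|\kappa\|\,\|k_{r\zeta}\|.$$
Thus $\|k_{r\zeta}\|$ and $\kappa(r\zeta)$ are bounded, and so $b(r\zeta)\to\alpha$.

Conversely, suppose that $b(r\zeta)\to\alpha$ and that $\|k_{z_n}\|$ is bounded for some sequence $z_n\to\zeta$. Along a subsequence, $b(z_n)\to\beta$ with $|\beta|=1$, and $k_{z_n}$ converges weakly. The pointwise limit $(1-\bar\beta b)/(1-\langle z,\zeta\rangle)$ therefore lies in $\mathcal H$. The previous paragraph, with $\beta$ in place of $\alpha$, gives $b(r\zeta)\to\beta$. Hence $\beta=\alpha$ and $\kappa\in\mathcal H$. $\square$

### 4.2. The tuple $Y$ is also cyclic

Let $d=1$. Then the isometry $Y$ is onto by (10), so it is unitary. For a polynomial $p$, normality gives
$$\|(T^m-p(Y))e_0\|=\|(Y^m-\bar p(T))e_0\|,$$
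where $\bar p$ has the conjugate coefficients. The right side can be made arbitrarily small, since $e_0$ is cyclic for $T$. So $e_0$ is cyclic for $Y$.

Let $d\ge2$. We use the familiar lacunary construction for backward shifts. The vectors $x_{\mathbf n}=\mathcal V[L^{(\mathbf n)}]$ are total. For $\mathbf n\ne0$, part (c) shows that $Y_j$ acts on $x_{\mathbf n}$ by lowering $n_j$ by one, and kills it if $n_j=0$.

Put $v_m=x_{(2^m,\dots,2^m)}$. Choose $\varepsilon_m>0$ with $\sum_{l>m}\varepsilon_l\|v_l\|=o(\varepsilon_m)$, and let $v=\sum_m\varepsilon_mv_m$. For fixed $\mathbf n$ and large $m$, the contraction
$$W_m=Y_d^{\,2^m-n_d}\cdots Y_1^{\,2^m-n_1}$$
sends $v_m$ to $x_{\mathbf n}$. It kills $v_l$ for $l<m$, because $2^m-n_1>2^l$ and $Y_1$ leaves the second index nonzero. Hence $\varepsilon_m^{-1}W_mv\to x_{\mathbf n}$, and $v$ is cyclic for $Y$.
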